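# Measuring the Bias of Unadjusted Langevin and Hamiltonian Samplers by Their Energy Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

Langevin and Hamiltonian samplers scale better with dimension when the Metropolis step is omitted, but their stationary distribution then differs from the target. Robnik, Cohn-Gordon and Seljak proposed to control this bias through the variance of the integrator's energy error. They justified the rule for Gaussian targets and supported it numerically for others. We prove that energy errors control the bias for non-Gaussian targets, with explicit constants that do not depend on the dimension. For a strongly log-concave target whose potential has a bounded Hessian, we bound the Kullback–Leibler bias by means and variances of one-step energy errors, plus an explicit remainder of higher order in the step size. The bound covers kinetic Langevin Monte Carlo at every friction and Hamiltonian Monte Carlo with a geometric number of leapfrog steps. For Langevin samplers we also bound the Fisher divergence without any convexity. Both results pass through a new diagnostic that is computed from gradients alone and is exact for Gaussian targets. No bound on third derivatives is needed, and the total energy error may be arbitrarily large.

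*Keywords:* Asymptotic bias, Energy error, Fisher divergence, Kinetic Langevin Monte Carlo, Sample quality measure

## 1 Introduction

Gradient-based samplers are standard tools in Bayesian statistics, molecular simulation and lattice field theory. They approximate a density $\pi\propto e^{-V}$ on $\mathbb R^d$ by integrating Hamilton's equations with a step size $h$ and refreshing the momentum. A Metropolis step removes the discretization error. However, the energy error that enters the acceptance probability grows with $d$, so $h$ must shrink like $d^{-1/4}$ even for product targets (Beskos et al., 2013).

Unadjusted samplers omit the Metropolis step and can keep $h$ fixed as $d$ grows. Their stationary distribution $\nu$ is not $\pi$, and the user must choose $h$ so that the difference is tolerable. Robnik et al. (2026) tune $h$ until the *energy error variance per dimension* (EEVPD) reaches a set value. They prove that the EEVPD bounds the bias when $\pi$ is Gaussian, in which case $\nu$ is known in closed form. For other targets their evidence is numerical, and in one example the Gaussian bound is exceeded. To our knowledge it has remained open whether energy errors bound the bias of general targets uniformly in the dimension.

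We show that they do for the samplers of Section 2, in three steps.

1. The mean energy error bounds the distance between the unknown score of $\nu$ and an explicit vector field. This gives a two-sided bound on the Fisher divergence, without convexity (Theorem 1).
2. For strongly log-concave targets the same quantities bound the Kullback–Leibler (KL) divergence, and the bound remains accurate at low friction (Theorem 2).
3. The distance from the explicit vector field to the score of $\pi$ is controlled, to leading order, by the energy error variance (Theorem 3).

Section 2 defines the samplers and Section 3 reviews existing bounds. Sections 4 and 5 state the results. Section 6 examines their sharpness in examples, and Section 7 lists their limitations. Proofs are in the appendices.

## 2 Unadjusted Samplers

We allow the sampler to use a force field $b$ other than $\nabla V$, although $b=\nabla V$ is the main case. Put $m(x)=x-\tfrac{h^2}{2}b(x)$. A leapfrog step maps a position and momentum $(X,\xi)$ to

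$$X'=m(X)+h\xi,\qquad \xi'=\xi-\tfrac h2\{b(X)+b(X')\}. \tag{1}$$

This map is a composition of shears, so it preserves volume. It can be reversed:

$$X=m(X')-h\xi'. \tag{2}$$

Its *energy error* is

$$\Delta=V(X')-V(X)+\tfrac12(|\xi'|^2-|\xi|^2).$$

The momentum is then refreshed. Let $\gamma=\mathrm N(0,I_d)$, let $\zeta\sim\gamma$ be an independent draw, and fix $\eta\in[0,1)$. We consider two rules for the next momentum $\xi^+$.

- *Partial refreshment* sets $\xi^+=\eta\xi'+\sqrt{1-\eta^2}\,\zeta$. This is kinetic Langevin Monte Carlo in its OBABO form (Horowitz, 1991; Leimkuhler and Matthews, 2015).
- *Random refreshment* sets $\xi^+=\xi'$ with probability $\eta$ and $\xi^+=\zeta$ otherwise. This is Hamiltonian Monte Carlo with a geometric number of leapfrog steps (cf. Bou-Rabee and Sanz-Serna, 2017).

For $\eta=0$ both give the unadjusted Langevin algorithm, whose transition operator is

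$$Pf(x)=\mathrm E f\{m(x)+h\zeta\}.$$

In practice $1-\eta$ is usually of order $h$.

We write $\mathrm{FI}(\mu\|\pi)=\int|\nabla\log(\mu/\pi)|^2d\mu$ for the Fisher divergence, $\mathcal W$ for the 2-Wasserstein distance and $\mathrm{Ent}$ for differential entropy.

## 3 The Need for Computable Bounds on the Bias

Many a priori bounds on the bias are known (Vempala and Wibisono, 2019; Mou et al., 2022; Durmus and Eberle, 2024; Bou-Rabee et al., 2026; Chen et al., 2026). They depend on worst-case regularity constants, and so they do not measure the bias of the run at hand. The interpolation argument used by Balasubramanian et al. (2022) does have an observable error term, the mean squared increment of $\nabla V$. For a standard Gaussian target that term has order $h^2d$, while the Fisher divergence has order $h^4d$.

Other approaches work from the sampler's output. Stein discrepancies (Gorham and Mackey, 2017) detect non-convergence, but they do not give dimension-free upper bounds on the KL divergence. Coupling bounds (Biswas and Mackey, 2024) need a second chain that targets $\pi$. In molecular simulation the energy error is called shadow work, and it is used to estimate the KL bias through a near-equilibrium approximation (Sivak et al., 2013; Fass et al., 2018). Katsoulakis et al. (2014) use the related entropy production to measure the irreversibility of a scheme. The mean energy error alone cannot bound the bias, since it vanishes for every Gaussian target.

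When $\Delta$ is small, one can compare the sampler with its Metropolized version, which then rarely rejects. At a fixed EEVPD, however, $\Delta$ has standard deviation of order $\sqrt d$, and this comparison gives no information. Our bounds are designed for that regime.

## 4 A Drift Diagnostic

We make two assumptions throughout.

**Assumption 1.** The potential $V$ is twice continuously differentiable, and $\nabla V$ and $b$ are $L$-Lipschitz.

**Assumption 2.** The pair $(X,\xi)$ follows a stationary law of the sampler that has finite second moments and finite differential entropy.

Under partial refreshment a stationary law has a bounded density, so finite entropy follows from finite second moments. Let $\nu$ be the law of $X$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu)$. We use the dimensionless step size $\varepsilon=h^2L/2$.

**Definition 1 (Drift discrepancy and dissipation).** Let $\bar b=(b+Pb)/2$. The drift discrepancy and the dissipation are

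$$D=\|\nabla V-\bar b\|,\qquad K=\frac{\mathrm E\Delta}{1-\eta}.$$

Lemma 1 in Appendix A shows that $K\ge0$.

Both quantities can be estimated by averaging along the chain. For independent $\zeta_1,\zeta_2\sim\gamma$, put

$$U_i=\nabla V(X)-\tfrac12\big[b(X)+b\{m(X)+h\zeta_i\}\big].$$

Then $U_1\cdot U_2$ is unbiased for $D^2$. The Gaussian Poincaré inequality gives $\mathrm{cov}(U_i\mid X)\preceq(\varepsilon L/2)I$, and hence

$$\mathrm{var}(U_1\cdot U_2\mid X)\le\varepsilon L|\nabla V(X)-\bar b(X)|^2+\varepsilon^2L^2d/4.$$

For fixed $\varepsilon$, $L$ and $D^2/d$, the auxiliary draws therefore add variance $O(1/d)$ to an estimate of $D^2/d$.

### 4.1 A Two-Sided Bound for the Fisher Divergence

**Theorem 1.** *Under partial refreshment,*

$$\|\nabla\log\nu+\bar b\|\le\frac{(1+\varepsilon+\eta)\sqrt{2K}}{h}.$$

*Consequently*

$$\Big|\sqrt{\mathrm{FI}(\nu\|\pi)}-D\Big|\le\frac{(1+\varepsilon+\eta)\sqrt{2K}}{h}.$$

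The proof is in Appendix B. It uses neither convexity nor any mixing property. If $\pi$ satisfies a logarithmic Sobolev inequality $\mathrm{KL}\le\mathrm{FI}/(2\lambda)$, a KL bound follows at once.

### 4.2 A Kullback–Leibler Bound at Every Friction

The factor $1/h$ in Theorem 1 is costly when $1-\eta$ has order $h$. For strongly log-concave targets it can be removed.

**Theorem 2.** *Let $V$ be $\lambda$-strongly convex. Under either refreshment rule,*

$$\mathrm{KL}(\nu\|\pi)\le 2K+\frac1{2\lambda}\Big\{D+\frac{\varepsilon+1-\eta}{h}\sqrt{2K}\Big\}^2 .$$

The proof is in Appendix C. It pairs the momentum with the optimal transport displacement from $\nu$ to $\pi$. This device comes from the continuous-time analysis of Lu (2026). Bou-Rabee (2026) developed a discrete version for OBABO to study mixing, using an entropy inequality for the endpoints of a step. Our argument is of the same kind. It applies an inequality of Fathi (2018) to a time-symmetrized step, which leaves only observable error terms.

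## 5 The Energy Error Variance

We now take $b=\nabla V$ and bound $D$ by energy errors.

**Definition 2 (Probe energy errors).** Starting from $X\sim\nu$, take two consecutive leapfrog steps, each with a fresh momentum drawn from $\gamma$. Let $\Delta_1$ and $\Delta_2$ be their energy errors, and put

$$v=\max\{\mathrm{var}\,\Delta_1,\mathrm{var}\,\Delta_2\},\qquad s=\max\{\mathrm E\Delta_1,0\}.$$

The EEVPD of Robnik et al. (2026) is $\mathrm{var}(\Delta_1)/d$. When $\eta=0$, the errors $\Delta$, $\Delta_1$ and $\Delta_2$ have the same law, and no probe is needed.

**Theorem 3.** *Let $b=\nabla V$ and $\varepsilon\le1/5$. Under either refreshment rule,*

$$hD\le\tfrac52\sqrt v+\varepsilon\big(4\sqrt s+15\sqrt K\big)+2\varepsilon^2\sqrt d .$$

The proof is in Appendix D, and it does not use convexity. Substituting this bound into Theorems 1 and 2 gives the main result.

**Corollary 1.** *Let $b=\nabla V$ and $\varepsilon\le1/5$, and put*

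$$R=\tfrac52\sqrt v+4\varepsilon\sqrt s+2\varepsilon^2\sqrt d.$$

*(i) If $V$ is $\lambda$-strongly convex, then under either refreshment rule*

$$\frac\lambda2\mathcal W(\nu,\pi)^2\le\mathrm{KL}(\nu\|\pi)\le2K+\frac{\big[R+\{17\varepsilon+2(1-\eta)\}\sqrt K\big]^2}{2\lambda h^2}.$$

*(ii) Under partial refreshment, with no convexity assumption,*

$$\mathrm{FI}(\nu\|\pi)\le\frac{(R+7\sqrt K)^2}{h^2}.$$

The first inequality in (i) is Talagrand's inequality for strongly log-concave measures (Villani, 2003). Both upper bounds are homogeneous of degree one in $(v,s,K,d)$. Energy errors per dimension therefore control the bias per dimension.

## 6 Applications

### 6.1 Gaussian Targets

**Proposition 1.** *Let $V(x)=x^\top Hx/2$ and $b=\nabla V$, where $H$ has eigenvalues $\lambda_i\in(0,4/h^2)$. Let $\nu=\mathrm N[0,\{H(I-h^2H/4)\}^{-1}]$. Then $\nu\otimes\gamma$ is stationary, $K=s=0$, and*

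$$h^2\,\mathrm{FI}(\nu\|\pi)=h^2D^2=v=\sum_{i=1}^d\frac{(h^2\lambda_i)^3}{16(1-h^2\lambda_i/4)}.$$

The proof is in Appendix E. Thus Theorem 1 is exact for Gaussian targets, and the constant $5/2$ in Theorem 3 cannot be lowered below $1$.

For $H=\lambda I$ and $h\to0$, the KL divergence is asymptotic to $h^4\lambda^2d/64$. Theorem 2 overestimates it by a factor tending to two. In this example $\sqrt v$ has order $h^3\sqrt d$, while the remainder $\varepsilon^2\sqrt d$ has order $h^4\sqrt d$.

### 6.2 Non-Gaussian Product Targets

**Proposition 2.** *Let $V(x)=\sum_iV_i(x_i)$ with $|V_i'''|\le M$, let $b=\nabla V$, and suppose the stationary law is a product over coordinates. Put $p=(X'-X)/h$. Then*

$$K\le\frac{M^2h^6}{36(1-\eta)^2}\sum_{i=1}^d\mathrm E p_i^6,\qquad D\le\frac{h^2}{4}\big(M\sqrt d+L\|\nabla V\|\big).$$

The proof is in Appendix E. Suppose that $\mathrm Ep_i^6$ and $\mathrm EV_i'(X_i)^2$ stay bounded and that $1-\eta\ge ch$. Then the bound of Theorem 2 is $O(h^4d)$, the same order as the Gaussian bias. For fixed $\eta$, the Fisher bound of Theorem 1 is also $O(h^4d)$.

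### 6.3 Surrogate Forces

Theorems 1 and 2 allow $b$ to be an emulator of an expensive or intractable gradient. By stationarity $\mathrm E\Delta=\mathrm E(|\xi'|^2-|\xi|^2)/2$, so $K$ requires no evaluation of $V$. The product $U_1\cdot U_2$ remains unbiased when $\nabla V(X)$ is replaced in its two factors by conditionally independent unbiased estimates. The bounds then account for emulation error and discretization error together.

## 7 Discussion

We have shown that energy errors bound the stationary bias of unadjusted samplers for non-Gaussian targets, uniformly in the dimension. Our bound is not the Gaussian formula carried over unchanged. It also involves mean energy errors, a second probe step when $\eta>0$, the curvature constants, and a higher-order remainder. We do not know whether the second probe step or the remainder is necessary. Estimating $D$ directly avoids both and gives smaller constants.

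The results concern the stationary law, so they do not diagnose burn-in. They do not cover Hamiltonian Monte Carlo with a fixed number of leapfrog steps greater than one, or microcanonical samplers. Whether Theorem 2 extends to non-convex potentials under a logarithmic Sobolev inequality also remains open.

## Appendix A. Preliminaries

We use five published facts.

**(F1)** (Talagrand, 1996.) We have $\mathcal W(\mu,\gamma)^2\le2\,\mathrm{KL}(\mu\|\gamma)$. Hence every $\ell$-Lipschitz $f:\mathbb R^d\to\mathbb R^d$ satisfies

$$\Big|\int f\,d\mu-\int f\,d\gamma\Big|\le\ell\sqrt{2\,\mathrm{KL}(\mu\|\gamma)}.$$

**(F2)** (Bakry et al., 2014, Chapter 5.) Let $\xi\sim\mu_0$ with $\mathrm{KL}(\mu_0\|\gamma)<\infty$, and let $\mu_t$ be the law of $e^{-t}\xi+\sqrt{1-e^{-2t}}\zeta$. Then, for $0<r\le t$,

$$\mathrm{KL}(\mu_t\|\gamma)\le e^{-2t}\mathrm{KL}(\mu_0\|\gamma),\qquad \mathrm{FI}(\mu_t\|\gamma)\le e^{-2(t-r)}\mathrm{FI}(\mu_r\|\gamma),$$

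and

$$\mathrm{KL}(\mu_0\|\gamma)-\mathrm{KL}(\mu_t\|\gamma)=\int_0^t\mathrm{FI}(\mu_r\|\gamma)\,dr.$$

**(F3)** (Villani, 2003, Theorem 2.12.) Among laws with finite second moments, a coupling concentrated on the graph of the gradient of a convex function is optimal for $\mathcal W$. If the first law has a density, such a coupling exists. The gradient is called the Brenier map.

**(F4)** (Fathi, 2018.) If $\mu_1$ has mean zero, then

$$\mathcal W(\mu_1,\mu_2)^2\le2\,\mathrm{KL}(\mu_1\|\gamma)+2\,\mathrm{KL}(\mu_2\|\gamma).$$

Expanding both sides shows that an optimally coupled pair $(Z_1,Z_2)$ with finite second moments and $\mathrm EZ_1=0$ satisfies

$$\mathrm E(Z_1\cdot Z_2)\ge\mathrm{Ent}(Z_1)+\mathrm{Ent}(Z_2)-d\log2\pi .$$

**(F5)** (Nualart, 2006, Section 1.3.) Let a function $f$ and a vector field $Z$ belong to $W^{1,2}(\gamma)$, and put $\mathcal S=\zeta\cdot Z(\zeta)-\operatorname{div}Z(\zeta)$. Then

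$$\mathrm E(Z\cdot\nabla f)=\mathrm{cov}(f,\mathcal S),\qquad \mathrm E\mathcal S^2\le\mathrm E|Z|^2+\mathrm E|\nabla Z|^2 .$$

Here and below $\nabla Z$ is the Jacobian, and $|\cdot|$ is the Frobenius norm on matrices.

The first lemma is the familiar balance between work and entropy production (cf. Sivak et al., 2013), written for conditional laws. Let $\alpha_x$ be the law of $\xi$ given $X=x$, and let $\beta_x$ be the law of $-\xi'$ given $X'=x$. Both $X$ and $X'$ have law $\nu$. Put

$$k=\int\mathrm{KL}(\alpha_x\|\gamma)\,\nu(dx),\qquad k'=\int\mathrm{KL}(\beta_x\|\gamma)\,\nu(dx).$$

**Lemma 1.** *We have $k'-k=\mathrm E\Delta$ and $k\le k'\le K$. Under partial refreshment,*

$$\int\mathrm{FI}(\alpha_x\|\gamma)\,\nu(dx)\le2\eta^2K.$$

*Proof.* Assumption 2 makes every term finite in the identity

$$k=\tfrac12\mathrm E|\xi|^2+\tfrac d2\log2\pi-\mathrm{Ent}(X,\xi)+\mathrm{Ent}(\nu).$$

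The same identity holds for $k'$ with $(X',\xi')$ in place of $(X,\xi)$. The two joint entropies agree because (1) preserves volume. Since $\mathrm EV(X')=\mathrm EV(X)$, we obtain $k'-k=\mathrm E\Delta$.

By stationarity, $\alpha_x$ is obtained by reflecting $\beta_x$ through the origin and applying the refreshment. Hence $k\le\eta k'$. This follows from (F2) for partial refreshment, and from convexity of the KL divergence for random refreshment. Therefore $(1-\eta)k'\le\mathrm E\Delta$, which gives $k'\le K$.

Let $j$ be the integrated Fisher divergence. If $\eta=0$, then $j=0$. Otherwise (F2) with $e^{-t}=\eta$ gives $k'-k\ge j(\eta^{-2}-1)/2$. Thus $j\le2\eta^2\mathrm E\Delta/(1-\eta^2)\le2\eta^2K$. ∎

## Appendix B. Proof of Theorem 1

Each $\alpha_x$ is a Gaussian convolution, so $q_x=\nabla\log(\alpha_x/\gamma)$ is well defined. Let $\phi$ be a smooth, compactly supported vector field. Integration by parts in $\xi$, given $X$, yields

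$$h\,\mathrm E\operatorname{div}\phi(X')=\mathrm E\big[\phi(X')\cdot\{\xi-q_X(\xi)\}\big].$$

This gives a version of Tweedie's formula:

$$h\nabla\log\nu(y)=\mathrm E\{-\xi+q_X(\xi)\mid X'=y\}. \tag{3}$$

On the event $X'=y$, equations (1) and (2) give $-\xi=f_y(-\xi')$, where

$$f_y(w)=w-\tfrac h2\big[b\{m(y)+hw\}+b(y)\big].$$

The map $f_y$ is $(1+\varepsilon)$-Lipschitz, and $\int f_y\,d\gamma=-h\bar b(y)$. By (F1),

$$\big|\mathrm E(-\xi\mid X'=y)+h\bar b(y)\big|\le(1+\varepsilon)\sqrt{2\,\mathrm{KL}(\beta_y\|\gamma)}.$$

Take norms in (3), and apply Jensen's inequality and Lemma 1. The result is

$$h\|\nabla\log\nu+\bar b\|\le(1+\varepsilon)\sqrt{2K}+\eta\sqrt{2K}.$$

The second claim follows from $\mathrm{FI}(\nu\|\pi)=\|\nabla\log\nu+\nabla V\|^2$ and the triangle inequality. ∎

## Appendix C. Proof of Theorem 2

We prove a more general inequality, which is used again in Appendix D. Put

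$$\tilde D=D+(\varepsilon+1-\eta)\sqrt{2K}/h.$$

**Lemma 2.** *Suppose $\nabla^2V\succeq\lambda I$ for some $\lambda\in\mathbb R$. Let $\mu$ have finite second moments and finite entropy. Then*

$$\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\mu\|\pi)\le2K+\tilde D\,\mathcal W(\nu,\mu)-\tfrac\lambda2\mathcal W(\nu,\mu)^2 .$$

Theorem 2 follows by taking $\mu=\pi$ and maximizing the right side over the value of $\mathcal W(\nu,\pi)$.

*Proof.* **Step 1: symmetrizing in time.** Let $(Y,Y')$ equal $(X,X')$ or $(X',X)$ according to an independent fair coin. This pair is exchangeable with marginals $\nu$. By (1) and (2),

$$Y'=m(Y)+hW,$$

where the law of $W$ given $Y=x$ is $\theta_x=(\alpha_x+\beta_x)/2$. Convexity and Lemma 1 give

$$\int\mathrm{KL}(\theta_x\|\gamma)\,\nu(dx)\le K. \tag{4}$$

Let $w(x)$ be the mean of $\beta_x$. Then $\|w\|\le\sqrt{2K}$ by (F1). Under either refreshment rule the mean of $\alpha_x$ is $-\eta w(x)$. Therefore

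$$c(x):=\mathrm E(Y'-Y\mid Y=x)=-\tfrac{h^2}2b(x)+\tfrac{h(1-\eta)}2w(x).$$

Let $Qf(x)=\mathrm E\{f(Y')\mid Y=x\}$, which is a contraction on $L^2(\nu)$. Define

$$G=-\frac{c+Qc}{h^2}=\frac{b+Qb}2-\frac{1-\eta}{2h}(w+Qw).$$

By (F1) and (4), $\|Qb-Pb\|\le hL\sqrt{2K}$. Since $hL/2=\varepsilon/h$, it follows that

$$\|\nabla V-G\|\le\tilde D. \tag{5}$$

Put $\tilde W=W-\mathrm E(W\mid Y)$, so that $h\tilde W=Y'-Y-c(Y)$. Exchangeability gives $\mathrm E(Y'-Y\mid Y')=-c(Y')$ and $\mathrm E\{c(Y)\mid Y'\}=Qc(Y')$. Hence every vector field $u\in L^2(\nu)$ satisfies

$$\langle G,u\rangle=h^{-1}\mathrm E\{\tilde W\cdot u(Y')\}. \tag{6}$$

**Step 2: comparing entropies.** Let $T$ be the Brenier map from $\nu$ to $\mu$. Put $u(x)=x-T(x)$ and $Z=T(Y')/h$.

Given $Y$, the vector $\tilde W$ is centered, and $Z$ is the gradient of a convex function evaluated at $\tilde W$. By (F3) the two are optimally coupled. Applying (F4) conditionally and averaging gives

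$$\mathrm E(\tilde W\cdot Z)\ge\mathrm{Ent}(W\mid Y)+\mathrm{Ent}(Z\mid Y)-d\log2\pi .$$

The conditional entropy $\mathrm{Ent}(W\mid Y)$ is finite by (4). The mutual information of $T(Y')$ and $Y$ is at most that of $Y'$ and $Y$. Equivalently,

$$\mathrm{Ent}(Z\mid Y)\ge\mathrm{Ent}(W\mid Y)+\mathrm{Ent}(\mu)-\mathrm{Ent}(\nu).$$

Insert these two inequalities into (6), and use $\mathrm E|\tilde W|^2\le\mathrm E|W|^2$:

$$\begin{aligned}
\langle G,u\rangle&=\mathrm E|\tilde W|^2-\mathrm E(\tilde W\cdot Z)\\
&\le\big\{\mathrm E|W|^2+d\log2\pi-2\,\mathrm{Ent}(W\mid Y)\big\}+\mathrm{Ent}(\nu)-\mathrm{Ent}(\mu).
\end{aligned}$$

The term in braces is twice the left side of (4). Thus

$$\mathrm{Ent}(\mu)-\mathrm{Ent}(\nu)\le2K-\langle G,u\rangle. \tag{7}$$

**Step 3: adding the potential.** The curvature assumption gives

$$V(x)-V\{T(x)\}\le\nabla V(x)\cdot u(x)-\tfrac\lambda2|u(x)|^2.$$

Together with (7), this yields

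$$\begin{aligned}
\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\mu\|\pi)&=\mathrm E[V(X)-V\{T(X)\}]+\mathrm{Ent}(\mu)-\mathrm{Ent}(\nu)\\
&\le2K+\langle\nabla V-G,u\rangle-\tfrac\lambda2\|u\|^2 .
\end{aligned}$$

Now use (5) and $\|u\|=\mathcal W(\nu,\mu)$. ∎

## Appendix D. Proof of Theorem 3

We may assume $v<\infty$. Write

$$F=\nabla V,\qquad H=\nabla^2V,\qquad \delta=h^2/2,\qquad \ell=1+\varepsilon,\qquad \kappa=\sqrt{2K}.$$

Put $A=PF-F$, so that $D=\|A\|/2$. The Jacobian of $A$ is

$$\nabla A=(PH)(I-\delta H)-H, \tag{8}$$

and so $A$ is $(2+\varepsilon)L$-Lipschitz.

By (1), a leapfrog step from $x$ to $y$ has energy error

$$a(x,y)=V(y)-V(x)-\tfrac12(y-x)\cdot\{F(x)+F(y)\}+\tfrac\delta4\{|F(y)|^2-|F(x)|^2\}. \tag{9}$$

Its gradient in $y$ is

$$\nabla_ya(x,y)=\tfrac12\{F(y)-F(x)\}-\tfrac12H(y)\{m(y)-x\}. \tag{10}$$

Let $X_1=m(X)+h\zeta$ be the position after the first probe step, and let $\nu_1$ be its law. The subscript $1$ on a norm or inner product refers to $L^2(\nu_1)$.

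The plan is to bound $A$ against test fields with small Jacobian, and then to construct such a field close to $A$ itself.

### D.1 Testing against smooth fields

By (2), $X=m(X_1)+hW_1$, where $-W_1$ is the momentum at the end of the first probe step. Let $\beta_y^\circ$ be the law of $W_1$ given $X_1=y$, and put

$$k^\circ=\int\mathrm{KL}(\beta^\circ_y\|\gamma)\,\nu_1(dy).$$

By (10),

$$\tilde A(y):=-2\,\mathrm E\{\nabla_ya(X,y)\mid X_1=y\}=\int\big[F\{m(y)+hw\}-F(y)-hH(y)w\big]\beta_y^\circ(dw).$$

The integrand is $2hL$-Lipschitz in $w$, and its mean under $\gamma$ is $A(y)$. So (F1) gives

$$h\|\tilde A-A\|_1\le e:=4\varepsilon\sqrt{2k^\circ}.$$

Let $Z$ be a continuously differentiable vector field with $Z$ and $\nabla Z$ in $L^2(\nu_1)$. Given $X$, apply (F5) to the function $a\{X,m(X)+h\zeta\}$ and the field $Z\{m(X)+h\zeta\}$. Averaging over $X$ and using the Cauchy–Schwarz inequality gives

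$$h|\langle\tilde A,Z\rangle_1|\le2\sqrt v\,\big(\|Z\|_1^2+h^2\|\nabla Z\|_1^2\big)^{1/2}.$$

Combining the last two displays,

$$h^2\langle A,Z\rangle_1\le(2\sqrt v+e)\big(h^2\|Z\|_1^2+h^4\|\nabla Z\|_1^2\big)^{1/2}. \tag{11}$$

### D.2 A smooth field close to $A$

Let $\bar a(x,z)=\mathrm E\,a(x,z+h\zeta)$, which is smooth in $z$. Put

$$g(x)=\nabla_z\bar a\{x,m(x)\},\qquad\Gamma(x)=\nabla_z^2\bar a\{x,m(x)\}.$$

With $a$ evaluated at $\{x,m(x)+h\zeta\}$, we have

$$hg(x)=\mathrm E(a\zeta),\qquad h^2\Gamma(x)=\mathrm E\{a(\zeta\zeta^\top-I)\}.$$

Bessel's inequality for the Hermite polynomials of degrees one and two gives

$$h^2|g(x)|^2+\tfrac12h^4|\Gamma(x)|^2\le\mathrm{var}\,a\{x,m(x)+h\zeta\}.$$

Put $w_1=h\|g\|_1$ and $w_2=h^2\|\Gamma\|_1/\sqrt2$. Integrating against $\nu_1$ yields

$$w_1^2+w_2^2\le\mathrm{var}\,\Delta_2\le v. \tag{12}$$

By (10), the Jacobian of $\nabla_ya(x,y)$ in $x$ is $\{H(y)-H(x)\}/2$. Hence $g$ is continuously differentiable, with

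$$\nabla g=\tfrac12(PH-H)+\Gamma(I-\delta H).$$

Define $B=A-2g$. Comparing with (8), we see that the term $PH-H$ cancels:

$$\nabla B=-\delta(PH)H-2\Gamma(I-\delta H).$$

This cancellation is the reason that no third derivative is needed. Since $|(PH)H|\le L^2\sqrt d$, we obtain

$$h\|A-B\|_1=2w_1,\qquad\rho:=h^2\|\nabla B\|_1\le2\sqrt2\,\ell w_2+2\varepsilon^2\sqrt d. \tag{13}$$

Put $r^2=h^2\|B\|_1^2+\rho^2$, and use (11) with $Z=B$:

$$\begin{aligned}
h^2\|A\|_1^2&=h^2\|A-B\|_1^2+2h^2\langle A,B\rangle_1-h^2\|B\|_1^2\\
&\le4w_1^2+2(2\sqrt v+e)r-r^2+\rho^2\\
&\le4w_1^2+(2\sqrt v+e)^2+\rho^2 .
\end{aligned}$$

The triangle inequality in $\mathbb R^3$, together with (12) and (13), now gives

$$\tfrac h2\|A\|_1\le\sqrt{1+2\ell^2}\,\sqrt v+2\varepsilon\sqrt{2k^\circ}+\varepsilon^2\sqrt d. \tag{14}$$

### D.3 Returning to the stationary law

The laws $\nu$ and $\nu_1$ are those of $m(X)+h\xi$ and $m(X)+h\zeta$. Couple $\xi$ and $\zeta$ optimally given $X$. Then (F1) and Lemma 1 give $\mathcal W(\nu,\nu_1)\le h\kappa$. Since $A$ is $(2+\varepsilon)L$-Lipschitz,

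$$hD\le\tfrac h2\|A\|_1+(2+\varepsilon)\varepsilon\kappa. \tag{15}$$

It remains to bound $k^\circ$. The law $\nu_1$ has a bounded density and finite second moments, so its entropy is finite. Volume preservation gives, as in Lemma 1,

$$\begin{aligned}
k^\circ&=\tfrac12\mathrm E(|W_1|^2-|\zeta|^2)+\mathrm{Ent}(\nu_1)-\mathrm{Ent}(\nu)\\
&=\mathrm E\Delta_1+\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\nu_1\|\pi).
\end{aligned}$$

Lemma 2 with $\mu=\nu_1$ and $\lambda=-L$ then yields

$$k^\circ\le s+hD\kappa+(2+2\varepsilon)\kappa^2.$$

Using $2hD\kappa\le(hD)^2/4+4\kappa^2$ and $\varepsilon\le1/5$, we find

$$\sqrt{2k^\circ}\le\sqrt{2s}+\tfrac12hD+3\kappa. \tag{16}$$

Combine (14)–(16), noting that $\sqrt{1+2\ell^2}\le2$:

$$(1-\varepsilon)hD\le2\sqrt v+2\sqrt2\,\varepsilon\sqrt s+8.2\,\varepsilon\kappa+\varepsilon^2\sqrt d.$$

Dividing by $1-\varepsilon\ge4/5$ and substituting $\kappa=\sqrt{2K}$ proves the theorem. ∎

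## Appendix E. Proofs of Propositions 1 and 2

*Proof of Proposition 1.* The map (1) preserves the quadratic form $|\xi|^2+x^\top H(I-h^2H/4)x$, and refreshment preserves $\gamma$. So $\nu\otimes\gamma$ is stationary for every $\eta$. The errors $\Delta$, $\Delta_1$ and $\Delta_2$ therefore share a law with mean zero.

Both $\nabla\log(\nu/\pi)$ and $\nabla V-\bar b$ equal $h^2H^2x/4$. This gives the stated values of $\mathrm{FI}(\nu\|\pi)$ and $D$.

In an eigenbasis of $H$, equation (9) becomes

$$\Delta=\frac{h^2}{8}\sum_i\lambda_i^2(X_i'^2-X_i^2).$$

The pairs $(X_i,X_i')$ are independent and Gaussian. Their components have variance $\tau_i=\{\lambda_i(1-h^2\lambda_i/4)\}^{-1}$ and correlation $c_i=1-h^2\lambda_i/2$. Since $\mathrm{var}(X_i'^2-X_i^2)=4\tau_i^2(1-c_i^2)$, the formula for $v$ follows. This last formula is Lemma 4.1 of Robnik et al. (2026). ∎

*Proof of Proposition 2.* Both $K$ and $D^2$ add over coordinates, so we first take $d=1$. Let

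$$f(x,y)=V(y)-V(x)-\tfrac12(y-x)\{V'(x)+V'(y)\}.$$

This function is antisymmetric, and the error bound for the trapezoid rule gives $|f|\le M|y-x|^3/12$. By (9) and stationarity, $\mathrm E\Delta=\mathrm Ef(X,X')$.

Let $J$ and $J^*$ be the densities of $(X,X')$ and $(X',X)$. Their KL divergences from the law of $\{X,m(X)+h\zeta\}$ are $k$ and $k'$. Squared Hellinger distance is at most KL divergence, so

$$\Big\{\int(\sqrt J-\sqrt{J^*})^2\Big\}^{1/2}\le\sqrt k+\sqrt{k'}\le2\sqrt K.$$

By the Cauchy–Schwarz inequality,

$$(1-\eta)K=\tfrac12\int f(J-J^*)\le\sqrt K\Big\{\int f^2(\sqrt J+\sqrt{J^*})^2\Big\}^{1/2}\le2\sqrt{K\,\mathrm Ef(X,X')^2}.$$

Hence $K\le4\,\mathrm Ef(X,X')^2/(1-\eta)^2$. Summing over coordinates gives the first bound.

For the second, Taylor expansion about $m(x)$ gives

$$|PV'(x)-V'(x)|\le\tfrac{h^2}{2}\{M+L|V'(x)|\}$$

in each coordinate. Minkowski's inequality completes the proof. ∎

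## References

Bakry, D., Gentil, I., and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.

Balasubramanian, K., Chewi, S., Erdogdu, M. A., Salim, A., and Zhang, M. (2022). Towards a theory of non-log-concave sampling: First-order stationarity guarantees for Langevin Monte Carlo. arXiv:2202.05214.

Beskos, A., Pillai, N., Roberts, G., Sanz-Serna, J. M., and Stuart, A. (2013). Optimal tuning of the hybrid Monte Carlo algorithm. *Bernoulli*, 19.

Biswas, N. and Mackey, L. (2024). Bounding Wasserstein distance with couplings. *Journal of the American Statistical Association*, 119.

Bou-Rabee, N. (2026). Persistence pays: Square-root condition-number dependence for Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated accept/reject uniform. arXiv:2610.35781.

Bou-Rabee, N., Mitra, S., and Wibisono, A. (2026). Tail-sensitive KL and Rényi convergence of unadjusted Hamiltonian Monte Carlo via one-shot couplings. arXiv:2601.09019.

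Bou-Rabee, N. and Sanz-Serna, J. M. (2017). Randomized Hamiltonian Monte Carlo. *Annals of Applied Probability*, 27.

Chen, Y., Cheng, X., Niles-Weed, J., and Weare, J. (2026). Delocalization of bias in unadjusted Hamiltonian Monte Carlo and underdamped Langevin. arXiv:2607.15208.

Durmus, A. and Eberle, A. (2024). Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension. *Annals of Applied Probability*, 34.

Fass, J., Sivak, D. A., Crooks, G. E., Beauchamp, K. A., Leimkuhler, B., and Chodera, J. D. (2018). Quantifying configuration-sampling error in Langevin simulations of complex molecular systems. *Entropy*, 20.

Fathi, M. (2018). A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure. *Electronic Communications in Probability*, 23.

Gorham, J. and Mackey, L. (2017). Measuring sample quality with kernels. In *Proceedings of the 34th International Conference on Machine Learning*.

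Horowitz, A. M. (1991). A generalized guided Monte Carlo algorithm. *Physics Letters B*, 268.

Katsoulakis, M., Pantazis, Y., and Rey-Bellet, L. (2014). Measuring the irreversibility of numerical schemes for reversible stochastic differential equations. *ESAIM: Mathematical Modelling and Numerical Analysis*, 48.

Leimkuhler, B. and Matthews, C. (2015). *Molecular Dynamics*. Springer.

Lu, J. (2026). A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.

Mou, W., Flammarion, N., Wainwright, M. J., and Bartlett, P. L. (2022). Improved bounds for discretization of Langevin diffusions: Near-optimal rates without convexity. *Bernoulli*, 28.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd edition. Springer.

Robnik, J., Cohn-Gordon, R., and Seljak, U. (2026). Practical and scalable Hamiltonian Monte Carlo without the Metropolis test. In *Proceedings of the 43rd International Conference on Machine Learning*. arXiv:2412.08876.

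Sivak, D. A., Chodera, J. D., and Crooks, G. E. (2013). Using nonequilibrium fluctuation theorems to understand and correct errors in equilibrium and nonequilibrium simulations of discrete Langevin dynamics. *Physical Review X*, 3.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geometric and Functional Analysis*, 6.

Vempala, S. and Wibisono, A. (2019). Rapid convergence of the unadjusted Langevin algorithm: Isoperimetry suffices. In *Advances in Neural Information Processing Systems*, 32.

Villani, C. (2003). *Topics in Optimal Transportation*. American Mathematical Society.
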